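\documentclass[aip,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Proof of chaotic stochastic resonance in Mackey--Glass equations with steep feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaotic stochastic resonance (SR) is a noise-induced maximum of spectral power that occurs while the largest random Lyapunov exponent is positive. It has been observed in simulations of the Mackey--Glass equation with additive noise. We prove that it occurs in this equation when the delay is long, the feedback is steep, and the feedback strength slightly exceeds the decay rate. As a function of the noise intensity, the power at the delay frequency has a peak of arbitrarily high contrast, and exactly one Lyapunov exponent is positive on an interval that extends far beyond the peak. We determine the asymptotics of this exponent and of the resonance curve, which is an explicit functional of the three-dimensional Bessel bridge.
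\end{abstract}

\maketitle

\begin{quotation}
Noise can make a system more rhythmic, and it can make a system chaotic. Simulations of the Mackey--Glass equation indicate that both effects can be present at the most favorable noise level. We identify a range of parameters in which this can be proved. There the solution grows slowly until it meets a threshold at which the delayed feedback shuts off. Each encounter launches a wave that recurs with approximately the delay period, and each encounter strongly amplifies small perturbations. The noise sets the width of the wave, and an intermediate width gives the strongest rhythm.
\end{quotation}

\section{Introduction}

Stochastic resonance (SR) is the enhancement of a periodic response by noise of a suitable intensity \cite{SR}. The periodicity may be imposed from outside, or it may be intrinsic, as in coherence resonance \cite{PK} and in systems with delayed feedback \cite{OS,TP}. Following Kojima and Sato \cite{KS}, we use the term SR for all these cases.

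Resonances in chaotic systems have long been studied numerically and experimentally \cite{Crisanti,Palenzuela}. Kojima and Sato \cite{KS} classified them by the sign of the largest random Lyapunov exponent (LE) at the resonance point $\sigma^*$. They called the resonance \textit{chaotic SR} when this sign is positive, so that $\sigma^*$ lies below the noise intensity $\sigma_0$ at which the exponent crosses zero. Their simulations show chaotic SR in the Mackey--Glass equation \cite{MG} with strong feedback and several positive LEs. They suggested that high dimensionality may play a part in it.

The rigorous results known to us treat resonance and chaos separately. In the overdamped double-well model of SR, trajectories synchronize to a random periodic orbit \cite{CLRS}. Positive LEs induced by additive noise have been established near Hopf bifurcations with shear \cite{CE,Bax}, most recently for the Navier--Stokes equations \cite{LLLZ}, and shear-induced chaos in delay equations has been studied by mode reduction and simulation \cite{CL}. For the deterministic Mackey--Glass equation, there are proofs of stable periodic orbits with steep feedback \cite{BKV} and, recently, of a chaotic invariant set \cite{HLM}. With multiplicative noise, invariant measures have been constructed \cite{BGV}. None of these results gives a resonance peak together with a positive LE.

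Here we prove that the Mackey--Glass equation with additive noise exhibits chaotic SR on a parameter set with nonempty interior. We also obtain the limiting resonance curve and the asymptotics of the largest LE. The parameter set lies next to the pitchfork bifurcation and only one LE is positive, so neither a large feedback strength nor high-dimensional chaos is necessary. The proof requires a large shape parameter and does not cover the values simulated in Ref.~\onlinecite{KS}.

Section~\ref{sec:model} describes the model and the mechanism, Sec.~\ref{sec:results} states the theorems, and Sec.~\ref{sec:conclusion} discusses their scope. The derivations are given in the appendices.

\section{Model and phenomenology}
\label{sec:model}

\subsection{Stochastic Mackey--Glass equations}

We consider
\begin{equation}
dx(t)=\bigl[F(x(t-\tau))-bx(t)\bigr]dt+\sigma\,dW_t,\qquad F(x)=\frac{ax}{1+|x|^c}.
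\label{eq:SMG}
\end{equation}
For even $c$ this is the model of Ref.~\onlinecite{KS}. Rescaling time replaces $(a,b,\tau,\sigma)$ by $(a/b,1,b\tau,\sigma/\sqrt b)$. We therefore set $b=1$ and write
\[
a=1+\delta,\qquad F(x)=a\,[x-h(x)],\qquad h(x)=\frac{x|x|^c}{1+|x|^c}.
\]
The deterministic pitchfork bifurcation is at $\delta=0$.

For $\sigma>0$ there is a unique stationary solution, and it is mixing (Appendix~\ref{app:A}). From now on $x$ denotes this solution. The random LEs $\lambda_1\ge\lambda_2\ge\cdots$, counted with multiplicity, are those of the variational equation
\begin{equation}
\dot v(t)=-v(t)+F'(x(t-\tau))\,v(t-\tau).
\label{eq:var}
\end{equation}
If $U(t,t_0)$ is its solution operator on $\mathbb R\times L^2(-\tau,0)$, then almost surely $\lambda_1+\cdots+\lambda_n=\lim t^{-1}\ln\|\wedge^nU(t,0)\|$ (Ref.~\onlinecite{Ruelle}). The supremum norm gives the same $\lambda_1$, since solutions are continuous after one delay.

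The power spectrum $\mu$ is defined by $\E[x(0)x(t)]=\int e^{i\omega t}\mu(d\omega)$. With $\rho=1/(1+\tau)$, the primary spectral line lies near $\omega=2\pi\rho$. We measure the resonance by the power in this line,
\begin{equation}
P(\sigma)=\mu\bigl([\pi\rho,3\pi\rho]\bigr).
\end{equation}

\subsection{Threshold episodes and traveling waves}

We fix $\tau>0$, $K\ge1$ and $p\ge3$, and study small $\sigma$ in the regime
\begin{equation}
0<\delta\le K\sigma,\qquad \sigma^{-3}\le c\le\sigma^{-p}.
\label{eq:regime}
\end{equation}
Define a threshold $\theta$, slightly below $1$, by $\theta^c=\sigma^{p+10}$. A time $t$ with $|x(t)|\ge\theta$ is a \textit{contact}. Gaps longer than $10\tau$ divide the contacts into clusters. An \textit{episode} is the interval from the first to the last contact of a cluster. We denote by $\nu$ the mean number of episodes per unit time.

The following picture motivates the proofs. Between episodes the equation is almost linear, and the history of $x$ is almost constant. When part of the history rises above $1$, the feedback is switched off there. One delay later a depression appears, and it then travels through the memory space as a damped wave. For very weak noise the whole history crosses the threshold at once, and the depression is too uniform to excite the first mode. For stronger noise only a narrow tip crosses, and the depression is too small. The resonance lies between these cases. Meanwhile, the trajectory meets the steep part of $F$ at a speed of order $\sigma$, which multiplies perturbations by about $1/\sigma$.

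\section{Chaotic stochastic resonance}
\label{sec:results}

\subsection{Resonance point and zero-crossing point}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $M>1$ and $0<\alpha<1$. There are $0<\kappa_-<\kappa_+$ and $\tau_0\ge1$ with the following property. Let $\tau\ge\tau_0$, let $\delta>0$ be sufficiently small depending on $\tau,M,\alpha$, and let $\delta^{-4}\le c\le\delta^{-5}$. Put $\sigma_\pm=\kappa_\pm\delta/\sqrt{1+\tau}$. Then:
\begin{enumerate}
\item[(i)] $P$ attains its maximum over $[\sigma_-,\sigma_+]$ at an interior point $\sigma^*$, and $P(\sigma^*)\ge MP(\sigma_\pm)$;
\item[(ii)] $\lambda_1>0>\lambda_2$ for every $\sigma\in[\sigma_-,\delta^\alpha]$;
\item[(iii)] $\lambda_1<0$ for every $\sigma\ge5e^\tau$.
\end{enumerate}
In particular, $\sigma_0=\inf\{\sigma>\sigma^*:\lambda_1\le0\}$ is finite and $\sigma^*<\delta^\alpha\le\sigma_0$.
\end{theorem}

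The ordering $\sigma^*<\sigma_0$ is the criterion for chaotic SR in Ref.~\onlinecite{KS}. Here the ratio $\sigma_0/\sigma^*$ diverges as $\delta\to0$. The theorem follows from the two asymptotic results below.

\subsection{Random Lyapunov exponents}

\begin{theorem}
\label{thm:LE}
As $\sigma\to0$, uniformly in the regime \eqref{eq:regime},
\begin{equation}
\lambda_1=(1+o(1))\,\nu\ln\frac1\sigma,\qquad \nu\ge\frac{\delta+\sigma^2}{C},\qquad \lambda_2\le-\frac1C,
\end{equation}
where $C$ depends only on $\tau,K,p$.
\end{theorem}

Most episodes expand perturbations, but a rare episode could cancel all previous growth. The use of noise to exclude such cancellations is familiar from random maps \cite{BXY}. For the delay equation we prove an inequality that allows the tangent dynamics to be restarted during exceptional episodes, at a controlled cost (Appendix~\ref{app:C}). Theorem~\ref{thm:LE} is proved in Appendix~\ref{app:D}.

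\subsection{Resonance curve and resonant period}

Let $\mathbf b$ be a standard Brownian bridge in $\mathbb R^3$ and $\mathbf e$ a unit vector. For $\kappa>0$ define the random pulse
\begin{equation}
k(u)=\one\{|(1-u)\mathbf e+\kappa\mathbf b(u)|<1\},\qquad 0\le u\le1,
\label{eq:pulse}
\end{equation}
and put
\begin{equation}
\mathcal D(\kappa)=-\E\ln\Bigl(1-\int_0^1k\,du\Bigr),\qquad
\mathcal R(\kappa)=\frac1{\mathcal D(\kappa)}\,\E\Bigl|\int_0^1k(u)e^{-2\pi iu}du\Bigr|^2 .
\end{equation}

\begin{theorem}
\label{thm:curve}
Let $\sigma=\kappa\delta/\sqrt{1+\tau}$ and $\delta^{-4}\le c\le\delta^{-5}$. Then
\begin{equation}
\lim_{\tau\to\infty}\lim_{\delta\to0}\frac{4\pi^2P(\sigma)}{\tau^2\delta}=\mathcal R(\kappa),\qquad
\lim_{\tau\to\infty}\lim_{\delta\to0}\frac{\tau\lambda_1}{\delta\ln(1/\delta)}=\frac1{\mathcal D(\kappa)} ,
\end{equation}
uniformly in $c$ and in $\kappa$ on compact subsets of $(0,\infty)$. The functions $\mathcal D$ and $\mathcal R$ are finite, positive and continuous, and $\mathcal R(\kappa)\to0$ as $\kappa\to0$ and as $\kappa\to\infty$.
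\end{theorem}

The proof occupies Appendices~\ref{app:E} and~\ref{app:F}. In the original units, the resonance point is of order $(a/b-1)/\sqrt{\tau+1/b}$. The proof also shows that the power in the band is concentrated in a narrow line, whose period is $\tau+1/b$ up to a correction that vanishes for long delay. This agrees with the linear-mode estimate of Ref.~\onlinecite{KS} to the same accuracy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\kappa_-<1<\kappa_+$ with $\mathcal R(1)>2M\mathcal R(\kappa_\pm)$. For large $\tau$ and then small $\delta$, Theorem~\ref{thm:curve} gives $P(\delta/\sqrt{1+\tau})>MP(\sigma_\pm)$. Since $P$ is continuous (Appendix~\ref{app:A}), (i) follows. All $\sigma\in[\sigma_-,\delta^\alpha]$ satisfy \eqref{eq:regime} with $p=5/\alpha$ and a fixed $K$, so Theorem~\ref{thm:LE} gives (ii). Part (iii) follows from Eq.~\eqref{eq:large} below.
\end{proof}

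\section{Conclusion}
\label{sec:conclusion}

We have proved that the Mackey--Glass equation with additive noise exhibits chaotic SR. The same threshold episodes produce the spectral line and the positive LE. Their rate determines the exponent, and their shape determines the resonance curve.

The results are asymptotic and give no numerical bounds on $\tau_0$ or $\delta$. The maximum of $P$ is local in $\sigma$, as it must be, since $P$ is unbounded for large noise. The waves studied here are depressions within one of the two symmetric states, whereas those simulated in Ref.~\onlinecite{KS} switch between the states. A proof for that switching regime at $c=10$ remains open. We also leave open whether $\mathcal R$ has a unique maximum.

\section*{Data Availability Statement}
This work uses no data or numerical computation.

\appendix

\section{Stationary solution and linear estimates}
\label{app:A}

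We write $g_\tau(t)=g(t-\tau)$ and $L=\ln(1/\sigma)$, and $\F_t$ denotes the past of $x$ and $W$. Constants $C$ may depend on $\tau,K,p$ and on the number $\epsilon$ fixed in Appendix~\ref{app:B}. The notation $X\asymp Y$ means $C^{-1}\le X/Y\le C$. A quantity is \textit{negligible} if it is $O(\sigma^N)$ for every $N$.

\textit{Stationary solution.} Let $\zeta(t)=\int_{-\infty}^te^{-(t-u)}dW_u$ and $m=x-\sigma\zeta$. Then
\begin{equation}
\dot m=-m+F(x_\tau),\qquad |F|\le a .
\label{eq:m}
\end{equation}
Hence the histories of any solution are tight, and the Krylov--Bogolyubov argument gives a stationary solution, for which $|m|\le a$. By Girsanov's theorem, the law of the history at any time $t>\tau$ is equivalent to that of $\sigma\zeta$, for every initial function. Doob's theorem \cite{DPZ} gives uniqueness and mixing. By tightness, uniqueness and bounded moments, the covariance is continuous in $\sigma$. By mixing and the symmetry $x\mapsto-x$, the measure $\mu$ has no atoms. Thus $P$ is continuous.

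The feedback is known one delay in advance. Consequently, for a stopping time $T$ and $0<t\le\tau$,
\begin{equation}
x(T+t)\text{ is Gaussian given }\F_T,\text{ with variance }\sigma^2(1-e^{-2t})/2.
\label{eq:gauss}
\end{equation}
Solutions of \eqref{eq:var} are dominated by a positive solution of $\dot v=-v+|F'(x_\tau)|v_\tau$, which satisfies $v_\tau\le e^\tau v$. Since $\int|F'|\le4a$, we obtain
\begin{equation}
\lambda_1\le-1+e^\tau\E|F'(x)|\le-1+\frac{4ae^\tau}{\sigma\sqrt{\pi(1-e^{-2\tau})}}.
\label{eq:large}
\end{equation}
This is negative for $a\le2$, $\tau\ge1$ and $\sigma\ge5e^\tau$. From here on we assume \eqref{eq:regime} with $\sigma$ small.

\textit{The critical linear equation.} The characteristic equation of $\dot v=-v+v_\tau$ has a simple root at $0$, and its other roots have real parts below some $-\gamma<0$. The mean
\[
\M v(t)=\rho\Bigl[v(t)+\int_{t-\tau}^tv(u)\,du\Bigr]
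\]
is conserved, and solutions converge to it at the rate $e^{-\gamma t}$ (Ref.~\onlinecite{HVL}). The fundamental solution $r$ satisfies $|r-\rho|+|\dot r|\le Ce^{-\gamma t}$ and, by comparison, $e^{-\tau}\le r\le1$ for $t\ge0$. Equation~\eqref{eq:SMG} is this linear equation forced by $d\Xi=[\delta x_\tau-ah(x_\tau)]dt+\sigma dW$. Variation of constants gives
\begin{equation}
d\M x=\rho\,d\Xi,\qquad x(t)-\M x(t)=\int_{-\infty}^t[r(t-u)-\rho]\,d\Xi(u).
\label{eq:split}
\end{equation}

\textit{The feedback.} With $w=|x|^c$ we have $h'=w/(1+w)+cw/(1+w)^2\ge0$, and the second term has integral at most $C$. Direct calculation gives $\theta^{-1}-\theta\le\sigma^{5/2}$ and
\begin{equation}
\begin{aligned}
&|F'(x)|\le c,\quad |F(x)|\le a|x|-\tfrac12\one\{|x|\ge1\} &&\text{for all }x,\\
&|h(x)|\le2\sigma^{10},\quad h'(x)\le2\sigma^{10} &&\text{for }|x|\le\theta,\\
&F'(x)\ge-2\sigma^{10} &&\text{for }|x|\ge\theta^{-1}.
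\end{aligned}
\label{eq:F}
\end{equation}
Let $q(t)=F'(x(t))$, with negative part $q^-$. Let $G(t,t_0)$ be the solution of \eqref{eq:var} that vanishes before $t_0$ and equals $1$ at $t_0$.

\begin{lemma}
\label{lem:pos}
(a) If $\int q^-\le e^{-\tau}/4$ over every subinterval of $[t_0,t-\tau]$ of length at most $\tau$, then $G(t,t_0)\ge e^{-C(1+t-t_0)}$.

(b) Let $v$ solve \eqref{eq:var} with $v\ge v_*>0$ on $[t_0-\tau,t_0]$, and suppose that $[t_0-\tau,t-\tau)$ has no contact. Then $v(t)\ge v_*e^{-C\sigma^{10}(1+t-t_0)}$. If $t\ge t_0+\tau$, then also $|\dot v(t)|\le Cv(t)$.
\end{lemma}

\begin{proof}
(a) Put $g(t)=e^{t-t_0}G(t,t_0)$, so that $\dot g=e^\tau q_\tau g_\tau$. As long as $g>0$ and $g_\tau\le2g$, we have $(\ln g)'\ge-2e^\tau q_\tau^-$. Thus $g$ decreases by at most the factor $e^{-1/2}>1/2$ within one delay, and both conditions persist.

(b) Here $1-2\sigma^{10}\le q\le a$, so the minimum of $v$ loses at most the factor $1-2\sigma^{10}$ per delay. Positivity gives $v_\tau\le e^\tau v$, which bounds $\dot v$.
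\end{proof}

\section{Statistics of episodes}
\label{app:B}

Episodes and long gaps both have positive probability, so by ergodicity $0<\nu<\infty$ and all episodes are finite. The start $T$ of an episode is a stopping time. Its duration is denoted by $D$.

We call the noise \textit{typical near $t$} if
\[
|W_u-W_{u'}|\le L\,(1+L^{-9}|u-t|)\,|u-u'|^{1/3}\qquad\text{whenever }|u-u'|\le1 .
\]
H\"older norms of $W$ have Gaussian tails, so the probability that this fails for some $t\in[0,1]$ is negligible. Within distance $L^9$ of a time with typical noise, integration by parts bounds $\zeta$, its local H\"older norm, and the stochastic integral in \eqref{eq:split} divided by $\sigma$, by $CL$.

\begin{lemma}
\label{lem:det}
Suppose that the noise is typical near a time within distance $L^8$ of $t$.

(a) $|x(t)|\le1+C\sigma L^3-\frac12e^{-\tau}\,\mathrm{meas}\{u\in[t-L^2,t-\tau]:|x(u)|\ge1\}$.

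(b) If $x(t)\ge\theta$, then $x=1+O(\sigma L)$ on $[t-\tau,t]$ and $x\ge e^{-\tau}/2$ on $[t,t+\tau]$.

(c) If $|x(t)|\ge1+\sigma^{6/5}$, there is no contact in $[t+\tau,t+L^2/2]$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:F}, $|m|'\le-|m|+|m_\tau|+C\sigma L-\frac12\one\{|x_\tau|\ge1\}$. Comparison from time $t-L^2$, with $|m|\le a$ and $e^{-\tau}\le r\le1$, gives (a).

Since $F\le a$, the function $e^u(a-m(u))$ is nonnegative and increasing. If $x(t)\ge\theta$, then $a-m(t)\le C\sigma L$, which gives the first part of (b). It follows that $F(x_\tau)\ge0$ on $[t,t+\tau]$, which gives the second.

For (c), let $x(t)>0$. The same monotonicity gives $m(t)-m(u)\le C\sigma L(t-u)$ for $t-1\le u\le t$. With the H\"older bound on $\zeta$, this shows that $x\ge1$ on $[t-\sigma^{7/10},t]$. Now apply (a).
\end{proof}

Fix $0<\epsilon<1/20$ and put $t_1=\sigma^{4/5}$. For an episode starting at $T$, let $Z$, $Z'$ and $Z''$ be the integrals of $h'(x(u))$ over $[T,T+\tau]$, $[T,T+t_1]$ and $[T+\tau,T+\tau+t_1]$. The episode is \textit{good} if the noise is typical near $T$ and
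\begin{equation}
\begin{gathered}
\mathrm{meas}\{u\in[T,T+t_1]:|x(u)|\ge1\}\ge\sigma^{9/10},\\
\sigma^{-1+\epsilon}\le Z\le\sigma^{-1-\epsilon},\qquad Z'\le\sigma^{-13/20},\qquad Z''\le\sigma^{-1/4}.
\end{gathered}
\label{eq:good}
\end{equation}
Otherwise it is \textit{bad}. By Lemma~\ref{lem:det}(a), a good episode satisfies
\begin{equation}
|x(t)|\le1-\sigma^{9/10}/C\qquad\text{for }T+\tau+t_1\le t\le T+L^2 .
\label{eq:quiet}
\end{equation}

\begin{lemma}
\label{lem:rate}
The sum of $1+D$ over bad episodes is $o(\nu)$ per unit time. Moreover, $C^{-1}(\delta+\sigma^2)\le\nu\le C\sigma^{1/10}$.
\end{lemma}

\begin{proof}
\textit{Most episodes are good.} We condition on $\F_T$ and assume $x(T)=\theta$, by symmetry. If the noise is typical, then $1-C\sigma L\le x<\theta$ on $[T-\tau,T)$, so the drift of $x$ on $[T,T+\tau]$ is $O(\sigma L)$. Truncate the drift at this bound. By Girsanov's theorem and Pinsker's inequality, the resulting process $(x-\theta)/\sigma$ on $[T,T+\sigma^\epsilon]$ is within $CL\sigma^{\epsilon/2}$ of Brownian motion in total variation.

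For Brownian motion, $x=1$ corresponds to a level below $\sigma^{3/2}$. This level is reached by time $t_1/2$ except with probability $C\sigma^{1/2}$. By the arcsine law, the first condition in \eqref{eq:good} fails with probability at most $C\sigma^{1/20}$. Let $\Lambda$ be the local time at time $\sigma^\epsilon$. The occupation formula gives
\[
Z\ge\frac1\sigma\int_\theta^{1/\theta}h'(w)\,\Lambda\Bigl(\frac{w-\theta}\sigma\Bigr)dw,\qquad \int_\theta^{1/\theta}h'(w)\,dw=1+o(1).
\]
Here $\Lambda(0)$ is $\sigma^{\epsilon/2}$ times the modulus of a standard Gaussian, and $\E|\Lambda(w)-\Lambda(0)|\le C|w|^{1/2}$ (Ref.~\onlinecite{RY}). Thus $Z<\sigma^{-1+\epsilon}$ has probability at most $C\sigma^{\epsilon/2}$.

For the true process, \eqref{eq:gauss} bounds the conditional means of $Z$, $Z'$ and $Z''$ by $C/\sigma$, $C\sqrt{t_1}/\sigma$ and $Ct_1/\sigma$. For $Z''$ we condition one delay before the integration time. Markov's inequality gives the upper bounds in \eqref{eq:good}. Summing over the starts in a unit interval, the rate of bad episodes is at most $\sigma^{\epsilon/3}\nu$ plus a negligible term.

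\textit{Long episodes are negligible.} Consider a block $[t,t+\tau/2]$ and condition on $\F_{t-\tau/2}$. The noise in $[t-\tau/2,t]$ contributes $\sigma e^{-(u-t)}N$ to $x(u)$ on the block. The Gaussian $N$ has variance $\asymp1$ and is independent of the other contributions. Hence the maxima of $x$ and $-x$ on the block have conditional densities at most $C/\sigma$. The event $\max|x|\in[\theta,1+\sigma^{6/5}]$ therefore has conditional probability at most $C\sigma^{1/5}$.

Suppose that time $0$ lies in an episode with $D>L^2$ and that the noise is typical near $0$. The episode contains $[0,L^2/2]$ or $[-L^2/2,0]$. By Lemma~\ref{lem:det}(c), every stretch of length $11\tau$ in that interval, except near its right end, contains a block with the above event. Successive conditioning on separated stretches bounds the probability by $2(C\sigma^{1/5})^{L^2/C}$, which is negligible.

Thus the sum of $1+D$ over bad episodes is at most $2L^2\sigma^{\epsilon/3}\nu$ per unit time, plus a negligible term.

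\textit{The rate.} Let $\chi=\rho\delta+O(\delta^2)$ be the positive root of $\chi+1=ae^{-\chi\tau}$, and put
\[
y(t)=\rho\Bigl[x(t)+a\int_{t-\tau}^te^{\chi(t-\tau-u)}x(u)\,du\Bigr].
\]
Then $dy=[\chi y-\rho ah(x_\tau)]dt+\rho\sigma\,dW$. The function
\[
\Psi(y)=\frac2{\rho^2\sigma^2}\int_0^ye^{-\chi(y^2-w^2)/(\rho^2\sigma^2)}dw
\]
satisfies $\frac12\rho^2\sigma^2\Psi'+\chi y\Psi=1$. It\^o's formula for a primitive of $\Psi$, together with stationarity, gives
\begin{equation}
1=\rho a\,\E[\Psi(y)h(x_\tau)].
\label{eq:balance}
\end{equation}
If $t-\tau$ is a contact with typical noise, Lemma~\ref{lem:det}(b) shows that $y(t)$ has the sign of $x(t-\tau)$ and that $|y(t)|\asymp1$. There $|\Psi(y)|\asymp1/(\delta+\sigma^2)$. All other times contribute $O(\sigma^8)$ to \eqref{eq:balance}, because $|\Psi(y)|\le C|y|/\sigma^2$. Hence $\E|h(x)|\asymp\delta+\sigma^2$.

The estimates above give $\E|h(x)|\le C\nu+C\sigma^{10}$. This proves the lower bound on $\nu$, and shows that negligible terms are $o(\nu)$. Each good episode contributes at least $\sigma^{9/10}/2$ to $\int|h(x)|dt$, which proves the upper bound.
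\end{proof}

\section{Cutting the tangent dynamics}
\label{app:C}

The argument of this appendix adapts the fractional-moment method for random operators \cite{AM}. The local estimate uses the freezing of coefficients employed by Fournier and Printems \cite{FP}.

Let $\Gamma=\{\theta\le|x|\le\theta^{-1}\}$ and $\Gamma'=\{\theta^2\le|x|\le\theta^{-2}\}$. Points within $1/c$ of $\Gamma$ lie in $\Gamma'$. With $w=|x|^c$,
\[
F''(x)=\frac{acw\,[(c-1)w-c-1]}{x(1+w)^3},
\]
which has a single positive zero $x_0$. We can therefore choose a dyadic number $\ell_0$ with $\sigma^C\le\ell_0\le c^{-4}$ such that $|F'''|\le1/\ell_0$ everywhere and $|F''(x)|\ge\ell_0\,\bigl||x|-x_0\bigr|$ on $\Gamma'$. For an interval $I$, let $\psi_I$ be the tent function of integral $1$ on the middle half of $I$. Ratios $0/0$ are read as $0$.

\begin{lemma}
\label{lem:bridge}
Let $X$ be a Brownian bridge with variance parameter $\sigma^2$ on an interval $I$ of length $\ell\le\ell_0$, with given endpoints in $\Gamma'$. Let $\mathcal A$ be the event that $X$ stays in $\Gamma'$. For every bounded deterministic function $B$ and every real $y$,
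\[
\E\Biggl[\one_{\mathcal A}\,\Biggl|\frac{\int_IB\psi_I\,du}{y+\int_IBF'(X)\,du}\Biggr|^{1/20}\Biggr]\le\ell^{-3}.
\]
\end{lemma}

\begin{proof}
Let $I=[0,\ell]$, denote the denominator by $Y$, and assume $\int B\psi_I\ne0$. Fix $n\ge1$. A partition of unity splits $\psi_I$ into at most $Cn$ Lipschitz functions with slopes at most $Cn/\ell^2$. Each is supported in an interval of length at most $\ell/n$ in the middle half of $I$. Integrating each piece by parts, we find one such interval $J=[u_0,u_1]$ on which the mean-zero primitive $g$ of $B$ satisfies
\begin{equation}
\varsigma:=\|g\|_{L^2(J)}\ge C^{-1}\ell^2n^{-2}\Bigl|\int B\psi_I\Bigr|.
\label{eq:scale}
\end{equation}
Integration by parts and It\^o's formula on $J$ give
\[
Y=Y_0-F''(X(u_0))\int_Jg\,dX-\mathcal E,
\]
where $Y_0$ depends only on $X$ outside the interior of $J$, and
\[
\mathcal E=\int_Jg\,[F''(X)-F''(X(u_0))]\,dX+\frac{\sigma^2}2\int_Jg\,F'''(X)\,du .
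\]
On $J$, the drift $(X(\ell)-X(u))/(\ell-u)$ of the bridge has root mean square at most $C/\ell$, and $X(u)-X(u_0)$ has root mean square at most $Cn^{-1/2}$. Hence $\E|\mathcal E|\le C\ell^{-2}n^{-1/2}\varsigma$.

Since $\int_Jg\,du=0$, the variable $\int_Jg\,dX$ is Gaussian with variance $\sigma^2\varsigma^2$, conditionally on $X$ outside the interior of $J$. The density of $X(u_0)$ is at most $C/\ell$, so
\[
\PP\bigl(\mathcal A,\ |F''(X(u_0))|\le n^{-1/8}\bigr)\le C\ell^{-2}n^{-1/8}.
\]
Markov's inequality for $\mathcal E$ and the Gaussian density bound now give $\PP(\mathcal A,\ |Y|\le n^{-1/4}\varsigma)\le C\ell^{-2}n^{-1/8}$. By \eqref{eq:scale}, the modulus of the ratio in the lemma exceeds $C\ell^{-2}n^{9/4}$ on $\mathcal A$ with at most this probability. Sum over $n=2^j$. The series converges because $9/80<1/8$, and the expectation is at most $C\ell^{-21/10}\le\ell^{-3}$.
\end{proof}

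A \textit{cut set} for the time $t$ is a sequence $\mathcal I=(I_1<\dots<I_N)$ of dyadic intervals in $[0,t-\tau]$, with lengths at most $\ell_0$ and mutual distances at least $\tau$. It is \textit{admissible} if $x\in\Gamma'$ on each interval. Define
\begin{equation}
G_{\mathcal I}(t)=\int G(t,u_N+\tau)\,G(u_N,u_{N-1}+\tau)\cdots G(u_1,0)\prod_{i=1}^N\psi_{I_i}(u_i)\,du_i .
\label{eq:GI}
\end{equation}

\begin{lemma}
\label{lem:cut}
Almost surely, for all large integers $t$ and simultaneously for all admissible cut sets,
\begin{equation}
\ln|G(t,0)|\ge\ln|G_{\mathcal I}(t)|-160\sum_{I\in\mathcal I}\ln\frac1{|I|}-120\,\ell_0t .
\end{equation}
\end{lemma}

\begin{proof}
Iterate the identity
\[
G(t,t_0)=e^{-(t-t_0)}+\int_{t_0}^{t-\tau}e^{-(t-\tau-u)}q(u)G(u,t_0)\,du,\qquad t\ge t_0+\tau .
\]
Successive integration variables are at least $\tau$ apart. Therefore $G(t,t_0)$ is affine in the restriction of $q$ to an interval $I\subset[t_0,t-\tau]$ shorter than $\tau$, and the coefficient of $q(u)$ is $G(t,u+\tau)G(u,t_0)$.

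Fix $\mathcal I$. Let $f_0=G(t,0)$, and let $f_j$ be the expression \eqref{eq:GI} for $(I_1,\dots,I_j)$. Then $f_j$ does not depend on $x$ inside $I_1,\dots,I_j$. Moreover,
\[
f_{j-1}=y+\int_{I_j}BF'(x)\,du,\qquad f_j=\int_{I_j}B\psi_{I_j}\,du,
\]
where $y$ and $B$ do not depend on $x$ inside $I_j$.

Let $\mathbb Q$ be the law of the solution with the same initial history, with the whole drift deleted on each $I_j$ and the feedback deleted on each $I_j+\tau$. Under $\mathbb Q$, given the rest of the path, the pieces on the $I_j$ are independent Brownian bridges. Let $\mathcal A_{\mathcal I}$ be the event of admissibility. Write $f_N/f_0=\prod_jf_j/f_{j-1}$, and integrate over the bridges in the order $I_1,I_2,\dots$. At each step only one factor involves the bridge being integrated, so Lemma~\ref{lem:bridge} gives
\[
\E_{\mathbb Q}\bigl[\one_{\mathcal A_{\mathcal I}}|f_N/f_0|^{1/20}\bigr]\le\prod_j|I_j|^{-3}.
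\]
On $\mathcal A_{\mathcal I}$ the deleted drift is at most $4$ in modulus. Girsanov's theorem gives
\[
\E_{\mathbb Q}\bigl[\one_{\mathcal A_{\mathcal I}}(d\PP/d\mathbb Q)^2\bigr]\le\exp\Bigl(32\sigma^{-2}\sum_j|I_j|\Bigr)\le2^N .
\]
By the Cauchy--Schwarz inequality, $\E[\one_{\mathcal A_{\mathcal I}}|f_N/f_0|^{1/40}]\le\prod_j|I_j|^{-2}$. Summing over cut sets, we find
\[
\E\sum_{\mathcal I}\one_{\mathcal A_{\mathcal I}}\Bigl|\frac{G_{\mathcal I}(t)}{G(t,0)}\Bigr|^{1/40}\prod_{I\in\mathcal I}|I|^4\le\prod_I(1+|I|^2)\le e^{2\ell_0t},
\]
where the last product runs over all dyadic $I\subset[0,t]$ with $|I|\le\ell_0$. By Markov's inequality and the Borel--Cantelli lemma, the sum is eventually at most $e^{3\ell_0t}$. So is each of its terms.
\end{proof}

\section{Asymptotics of the random Lyapunov exponents}
\label{app:D}

We now prove Theorem~\ref{thm:LE}. The bound on $\nu$ is part of Lemma~\ref{lem:rate}.

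\textit{Growth in a good episode.} Let $v$ solve \eqref{eq:var} with $|v|\le1$ on $[T-\tau,T]$. Let $v^0$ solve the critical linear equation with the same history. Then
\[
v(t)=v^0(t)+\int_{T-\tau}^{t-\tau}r(t-\tau-u)\,[\delta-ah'(x(u))]\,v(u)\,du .
\]
Up to time $T+4\tau$, we have $h'(x)\le2\sigma^{10}$ outside $[T,T+\tau+t_1]$. We obtain successively $|v|\le C$ up to time $T+\tau$, then $|v|\le C(1+Z')$ up to $T+\tau+t_1$, and then $|v|\le CZ$ up to $T+4\tau$. Here we used $(1+Z')Z''\le2\sigma^{-9/10}=o(Z)$. For $T+3\tau\le t\le T+4\tau$, it follows that
\begin{equation}
v(t)=-a\int_T^{T+\tau}r(t-\tau-u)\,h'(x(u))\,v(u)\,du+O(\sigma^{-9/10}).
\label{eq:gain}
\end{equation}
Call $v$ \textit{regular at $T$} if $v\asymp v(T)$ on $[T-\tau,T+\tau]$. Since $r\asymp1$ and $h'\ge0$, Eq.~\eqref{eq:gain} shows that a regular solution satisfies $-v\asymp Zv(T)$ on $[T+3\tau,T+4\tau]$. By Lemma~\ref{lem:pos}(b), it is regular again at the next episode.

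\textit{Upper bound.} Use the supremum norm. A good episode increases the norm by at most $C\sigma^{-1-\epsilon}$, and a bad one by at most $c^{C(1+D)}$. Between episodes the norm grows by at most the factor $a$ per delay. The ergodic theorem and Lemma~\ref{lem:rate} give $\lambda_1\le(1+\epsilon+o(1))\nu L$.

\textit{Lower bound.} We place cuts only in bad episodes. The first episode that ends after time $0$ is treated as bad, which does not affect the averages. For a time $u$, let $\ell(u)$ be the largest dyadic number at most $\ell_0$ such that $x$ oscillates by at most $1/c$ on $[u,u+2\ell(u)]$. The H\"older norm of $x$ has Gaussian tails and $\ell_0\le c^{-4}$. Hence $\E\sup_{0\le u\le1}\ln(\ell_0/\ell(u))$ is negligible.

Choose the cuts successively. Let $u\ge0$ be the first time in a bad episode that has $x(u)\in\Gamma$ and is at least $\tau$ after the preceding cut. The next cut is a dyadic interval of length $\ell(u)$ in $[u,u+2\ell(u)]$. These cuts are admissible. Every bad episode after the first is cut within $2\ell_0$ of its start, and each receives at most $1+D/\tau$ cuts. By Lemma~\ref{lem:rate}, the sum of $\ln(1/|I|)$ is $o(\nu L)$ per unit time.

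Take a large integer $t$ with no contact in $[t-4\tau,t]$. There are infinitely many such integers. We estimate the factors of \eqref{eq:GI}.

If two consecutive cuts belong to the same episode, the corresponding factor satisfies Lemma~\ref{lem:pos}(a). Indeed, on the relevant interval $x$ avoids $\Gamma$, except on an initial piece of length at most $\ell_0$. That piece contributes at most $c\ell_0$ to $\int q^-$, and elsewhere $q^-\le2\sigma^{10}$.

Now consider the factor that begins after the last cut of an episode ending at $T'$. For the same reason it is at least $e^{-C(1+D)}$ on $[T'+2\tau,T'+3\tau]$. By Lemma~\ref{lem:pos}(b), it is regular at the next episode. It then passes through good episodes until the next cut or the time $t$. Each good episode reverses its sign and multiplies its modulus by at least $\sigma^{-1+\epsilon}/C$.

Each factor thus has a constant sign on the domain of integration, and
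\[
\ln|G_{\mathcal I}(t)|\ge\sum_{\rm good}[(1-\epsilon)L-C]-C\sum_{\rm bad}(1+D)-C\sigma^{10}t-O(1),
\]
where $O(1)$ is a random constant independent of $t$. Since $|G(t,0)|\le\|U(t,0)\|$, Lemmas~\ref{lem:rate} and~\ref{lem:cut} give $\lambda_1\ge(1-\epsilon-o(1))\nu L$. As $\epsilon$ is arbitrary, the formula for $\lambda_1$ follows.

\textit{The second exponent.} The critical linear semigroup converges exponentially to a projection of rank one. Fix $t_2$ such that its second exterior power at time $t_2$ has norm at most $e^{-2}$. If $[-\tau,t_2]$ has no contact, then $U(t_2,0)$ differs from this semigroup by $O(\sigma)$, so $\|\wedge^2U(t_2,0)\|\le e^{-1}$. Otherwise this norm is at most $c^C$. By Lemma~\ref{lem:rate}, the second case has probability at most $C\sigma^{1/10}$. Subadditivity gives $t_2(\lambda_1+\lambda_2)\le-1+o(1)$. Since $\lambda_1>0$, the theorem is proved.

\section{Power spectrum near the pitchfork bifurcation}
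\label{app:E}

Let $\sigma=s\delta$, with $s$ in a compact subset of $(0,\infty)$, and let $\delta^{-4}\le c\le\delta^{-5}$. Then \eqref{eq:regime} holds with $p=6$. Near the threshold, $(x-1)/\delta$ will be compared with the Gaussian process
\[
\xi(t)=\rho(t+sW_t)+\int_{-\infty}^t[r(t-u)-\rho]\,(du+s\,dW_u),\qquad W_0=0 .
\]
It has stationary increments and satisfies
\begin{equation}
d\xi=(1-\xi+\xi_\tau)\,dt+s\,dW,\qquad d\M\xi=\rho\,(dt+s\,dW).
\label{eq:xi}
\end{equation}
Let $\bar\xi(t)=\sup_{u\le t}\xi(u)$, and let $T_z$ be the first passage time of the level $z$, coming from $-\infty$. The pulse at this level is $k_z(u)=\one\{\xi(T_z+u)>z\}$ for $0\le u\le\tau$, extended by zero. We average over levels by
\begin{equation}
\langle f\rangle=\frac1{\rho t}\,\E\int_{\bar\xi(0)}^{\bar\xi(t)}f(k_z)\,dz .
\label{eq:avg}
\end{equation}
The expectation is additive in $t$ by stationarity, so \eqref{eq:avg} does not depend on $t>0$. Also $\langle1\rangle=1$, because $\bar\xi-\xi$ is stationary and integrable.

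Call $z$ exceptional for a path if it is a local maximum value or its level set has positive measure. Each path has only countably many exceptional levels. At all other levels, $k_z$ is nonzero and depends continuously in $L^1$ on the path. In particular, $\langle f\rangle$ is continuous in $s$ for bounded continuous $f$. We write $|k|=\int k\,du$ and $\hat k(\omega)=\int k(u)e^{-i\omega u}du$.

\begin{lemma}
\label{lem:spec}
Let $H(\omega)=(1+i\omega-e^{-i\omega\tau})^{-1}$, and let $J$ be a compact interval not containing $0$. As $\delta\to0$, uniformly in $s$ and $c$,
\begin{equation}
\frac\nu\delta\to\bar\nu:=\frac{\rho}{\langle-\ln(1-\rho|k|)\rangle},\qquad
\frac{\mu(J)}\delta\to\frac{\bar\nu}{2\pi}\int_J|H(\omega)|^2\,\langle|\hat k(\omega)|^2\rangle\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
For an episode starting at $T$, put $k^\delta(u)=\min\{|h(x(T+u))|,1\}$ on $[0,\tau]$. Let $f$ be bounded, translation invariant and Lipschitz in $L^1$. We first show that the average of $f(k^\delta)$ over episodes tends to $\langle f\rangle$.

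\textit{Preparation.} Put $R=L^3$. After an episode starting at $T$, let $S$ be the first time after $T+L^2/2$ with $|\M x|\ge1-R\delta$. If that episode is good, then $|\M x(S)|=1-R\delta$ by \eqref{eq:quiet}. Equation~\eqref{eq:split} gives $|x-\M x|\le C\sigma L$ at any time $t$ with typical noise and no contact in $[t-L^2/4,t-\tau]$. Thus, apart from a set of rate $o(\nu)$, every episode is the first to follow such a stopping time $S$, at which
\[
\xi^\delta(t):=\frac{\pm x(S+t)-1}\delta\quad\text{satisfies}\quad \M\xi^\delta(0)=-R,\qquad \xi^\delta=-R+O(L)\text{ on }[-\tau,0].
\]
We condition on $\F_S$ and take the sign $+$.

\textit{Coupling.} Fix $z\in[2R,R^2]$. Run an independent copy of $\xi$ until the first time $S_z\ge0$ at which $\M\xi=z-R$. Then continue it with the increments of $W$ after $S$, and put $\xi^z(t)=\xi(S_z+t)-z$. With probability $1-o(1)$, uniformly in $z$, the following hold. We have $S_z\le CR^2$, the noise of the copy is typical near $0$, and $\xi$ has not reached $z$ before $S_z$. Moreover, $\xi^z=-R+O(L)$ on $[-\tau,0]$, and $\xi^z(t)=-R+\rho t+O(L^2)$ for $0\le t\le2R/\rho$.

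Until one delay after the next contact, $\xi^\delta$ satisfies the first equation in \eqref{eq:xi} with the additional drift $\delta\xi^\delta_\tau+O(\sigma^9)$. The difference $\xi^\delta-\xi^z$ initially has size $O(L)$ and mean $\M$ equal to zero. Variation of constants therefore gives, on this time range,
\[
|\xi^\delta(t)-\xi^z(t)|\le CLe^{-\gamma t}+C\delta R^2 .
\]
Both processes approach $0$ only at times $R/\rho+O(L^2)$, where their difference is less than $\delta^{1/2}$.

After first reaching $-\delta^{1/3}$, the process $\xi^z$ is a Brownian motion with variance parameter $s^2$ and drift $O(L)$. With probability $1-o(1)$, it reaches $\delta^{1/3}$ within a time $o(1)$. The passage of $\xi^z$ through $0$ and the first contact of $x$ both occur during this time. By the Gaussian density bound, the expected time that $\xi^z$ spends in $[-\delta^{1/3},\delta^{1/3}]$ during the following delay is $O(\delta^{1/3})$. Outside this band, $h(x)=\one\{\xi^z>0\}+o(1)$. Hence
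\[
\E[f(k^\delta)\mid\F_S]=\E f(k_z)+o(1)
\]
uniformly in $z\in[2R,R^2]$. Average this identity over $z$. Since $\E|\bar\xi(t)-\rho t|\le C(1+\sqrt t)$, Eq.~\eqref{eq:avg} with $t=R^2/\rho$ shows that the average of the right side is $\langle f\rangle+o(1)$.

\textit{The rate.} Multiply \eqref{eq:balance} by $\chi$. For $|y|\asymp1$, we have $\chi\Psi(y)=1/y+o(1)$. In a good episode with $x(T)>0$,
\[
y(T+\tau+t)=1-\rho\int_0^tk^\delta\,du+o(1),\qquad 0\le t\le\tau .
\]
Such an episode contributes $-\ln(1-\rho|k^\delta|)+o(1)$, and $1-\rho|k^\delta|\ge\rho$. Bad episodes contribute $o(\nu)$, and times without contact contribute $O(\sigma^8)$. Therefore $\chi=\nu[\langle-\ln(1-\rho|k|)\rangle+o(1)]$, which is the first limit.

\textit{The spectrum.} Fix $t$. By \eqref{eq:quiet}, two different good episodes cannot contain the times $0$ and $t$ when $\delta$ is small. Lemma~\ref{lem:rate} and the first part of this proof give
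\[
\delta^{-1}\,\E[h(x(0))h(x(t))]\to\bar\nu\,\Bigl\langle\int k(u)k(u+t)\,du\Bigr\rangle .
\]
By L\'evy's continuity theorem, the spectral measure of $h(x)$, divided by $\delta$, converges weakly to $(\bar\nu/2\pi)\langle|\hat k|^2\rangle d\omega$. On $J$, the process $x$ is obtained from $\dot\Xi=\delta x_\tau-ah(x_\tau)+\sigma\dot W$ by the filter $H$. The first and last terms contribute $O(\delta)$ in root mean square, which is $o(\sqrt\delta)$. This gives the second limit. Uniformity follows by applying the argument along sequences with $s$ convergent.
\end{proof}

\section{Long-delay limit of the resonance curve}
\label{app:F}

We complete the proof of Theorem~\ref{thm:curve} by letting $\tau\to\infty$ in Lemma~\ref{lem:spec}, with $s=\kappa\sqrt\rho$. Constants in this appendix are independent of $\tau>1$ and locally uniform in $\kappa$.

\textit{The Gaussian process.} The following calculation is the critical case of the covariance formula of K\"uchler and Mensch \cite{KM}. Let $s^2V(t)$ be the variance of $\xi(t)-\xi(0)$, so that $V$ is even. It\^o's formula and polarization give
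\[
V'(t)=1-V(\tau)-V(t)+V(t-\tau),\qquad t>0 .
\]
On $(0,\tau)$ this implies $V''(t)=-V'(t)-V'(\tau-t)=-2[1-V(\tau)]$, with $V'(0+)=1$. Integrating and evaluating at $t=\tau$, we find
\[
V(t)=t(1-\rho t),\qquad 0\le t\le\tau .
\]
The function $t$ is a supersolution for $t>\tau$, so $V(t)\le|t|$ everywhere.

Put $\eta_\tau(u)=\xi(u/\rho)-\xi(0)$. It has mean $u$. Its increments at lag $u$ have variance at most $\kappa^2|u|$, and exactly $\kappa^2u(1-u)$ for $0\le u\le\rho\tau$. Hence $\eta_\tau$ converges in law, locally uniformly, to
\[
\eta(u)=u+\kappa\beta(u),
\]
where $\beta$ is a standard Brownian bridge extended with period $1$. The variance bound and Gaussian maximal inequalities give tails on the scale $\sqrt{1+|n|}$ for the supremum of $\eta_\tau(u)-u$ on $[n,n+1]$, uniformly in $\tau$. Thus the running suprema from $-\infty$ converge jointly with the paths and have bounded second moments.

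Take $t=1/\rho$ in \eqref{eq:avg}. By continuity at nonexceptional levels, the averaged law of $u\mapsto k_z(u/\rho)$ converges in the topology of $L^1(0,1)$. The limit is the law of the pulse of $\eta$ at a level chosen uniformly between $\max_{[0,1]}\eta-1$ and $\max_{[0,1]}\eta$.

We identify this law by a theorem of Bertoin, Chaumont and Pitman \cite{BCP}. Take a Brownian bridge from $0$ to $\lambda>0$ on $[0,1]$. Shift its increments cyclically at the first time it reaches its maximum minus an independent uniform variable on $[0,\lambda]$. The result is Brownian motion conditioned to first hit $\lambda$ at time $1$. Equivalently, it is $\lambda$ minus a three-dimensional Bessel bridge from $\lambda$ to $0$. Applied to $\eta/\kappa$ with $\lambda=1/\kappa$, this gives exactly the pulse \eqref{eq:pulse}.

\textit{The logarithm.} Use \eqref{eq:avg} with $t=1/(4\rho)$. The levels involved are first reached by $\eta_\tau$ during $[0,1/4]$. If $1-\rho|k_z|\le\varepsilon$, then $\eta_\tau$ spends time at most $\varepsilon$ below the level during the following interval of length $1/4$. On $[0,1/2]$, the law of $\eta_\tau$ has density at most $\sqrt2$ with respect to that of $u+\kappa W_u$. For the latter process, the strong Markov property, the arcsine law and Girsanov's theorem bound the conditional probability of this event by $C\varepsilon^{1/4}$. Integrating over the levels reached, we obtain
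\[
\langle\one\{1-\rho|k|\le\varepsilon\}\rangle\le C\varepsilon^{1/4}.
\]
The logarithm is therefore uniformly integrable. It follows that $\mathcal D$ is finite and $\tau\bar\nu\to1/\mathcal D(\kappa)$. With Theorem~\ref{thm:LE}, this proves the limit for $\lambda_1$.

\textit{The spectral line.} We have
\[
|H(\omega)|^{-2}=\bigl(\sqrt{1+\omega^2}-1\bigr)^2+4\sqrt{1+\omega^2}\,\sin^2\frac{\omega\tau+\arctan\omega}2 .
\]
Let $\omega_1$ solve $\omega_1\tau+\arctan\omega_1=2\pi$, so that $2\pi/\omega_1=\tau+1+O(\tau^{-2})$. On the band $[\pi\rho,3\pi\rho]$, the function $|H|^2$ is at most $C/[\omega_1^4+\tau^2(\omega-\omega_1)^2]$. On the scale $\omega-\omega_1=O(\tau^{-3})$, it is asymptotic to the Lorentzian $1/[\omega_1^4/4+\tau^2(\omega-\omega_1)^2]$. By dominated convergence, its mass concentrates at $\omega_1$ and
\[
\frac1{2\pi}\int_{\pi\rho}^{3\pi\rho}|H|^2d\omega\sim\frac1{\tau\omega_1^2}\sim\frac\tau{4\pi^2}.
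\]
The function $\rho\hat k(\omega)$ is uniformly Lipschitz in $\omega/\rho$, and
\[
\rho^2\langle|\hat k(2\pi\rho)|^2\rangle\to\E\Bigl|\int_0^1k(u)e^{-2\pi iu}du\Bigr|^2 .
\]
Substitution in Lemma~\ref{lem:spec} gives the limit for $P$. The argument also applies when $\kappa$ converges along with $\tau\to\infty$. This gives local uniformity and the continuity of $\mathcal D$ and $\mathcal R$.

\textit{The shape of the curve.} Let $A=\int_0^1k\,du$ for the pulse \eqref{eq:pulse}. With positive probability, $k$ is close in $L^1$ to the indicator of $[1/2,1]$. Hence $\mathcal D>0$ and $\mathcal R>0$. As $\kappa\to0$, we have $k\to1$, so the numerator of $\mathcal R$ tends to $0$, while $\mathcal D\ge\E A\to1$.

For large $\kappa$, the times $u\ge1-\kappa^{-2}$ give $\E A\ge\kappa^{-2}/C$, with an absolute constant $C$. Let $A'$ be the contribution to $A$ from $[\varepsilon,1-\varepsilon]$. The three-dimensional Gaussian density gives $\E A'\le C_\varepsilon\kappa^{-3}$. Since $A^2\le2\varepsilon A+A'$,
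\[
\mathcal R(\kappa)\le\frac{\E A^2}{\E A}\le2\varepsilon+\frac{C_\varepsilon}\kappa .
\]
Letting $\kappa\to\infty$ and then $\varepsilon\to0$ completes the proof of Theorem~\ref{thm:curve}.

\end{document}
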